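\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Optimal Positivstellens\"atze for real function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marshall and Netzer considered six forms of Positivstellensatz for algebras of real valued functions, and gave sufficient conditions for them. We determine, for every finitely generated algebra of functions on any set, which of the six can be attained by adjoining finitely many functions and choosing a finitely generated quadratic module. In particular, every finitely generated algebra of semialgebraic functions in two variables lies in one whose cone of nonnegative elements is a finitely generated quadratic module.

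The new generators can be taken as semialgebraic functions of the old ones, continuous outside a finite set. Singularities with an exceptional curve of positive genus show that this finite set cannot always be removed. We also show that the hypotheses of the theorem of Marshall and Netzer are necessary when the local dimension is everywhere at least three.
\end{abstract}

\maketitle

\section{Introduction}

To certify the positivity of a non-polynomial function by sums of squares, one usually adjoins auxiliary functions until the problem becomes polynomial. Lasserre and Putinar \cite{LP} did this for functions built from radicals, quotients and absolute values. Marshall and Netzer \cite{MN} identified the geometric condition behind the method, and extended it to piecewise defined functions under regularity assumptions. In this paper we find the exact range of the method.

We use the setup of \cite{MN}. Let $X$ be a nonempty set, $A\subseteq\R^X$ a finitely generated $\R$-algebra, and $Q$ a quadratic module of $A$. Let $Y=Y_A$ be the space of $\R$-algebra homomorphisms $A\to\R$, and $m\colon X\to Y$ the evaluation map. Generators $h_1,\dots,h_n$ of $A$ embed $Y$ in $\R^n$, and then $m=(h_1,\dots,h_n)$. We write $K_{Q,X}$ and $K_{Q,Y}$ for the nonnegativity sets of $Q$ in $X$ and in $Y$. The six properties are the following, each required for all $f\in A$:
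\begin{itemize}
\item[P0:] $f\ge0$ on $K_{Q,X}$ $\Rightarrow$ $f\in Q$.
\item[P1:] $f>0$ on $K_{Q,X}$ $\Rightarrow$ $f\in Q$.
\item[P2:] $f\ge0$ on $K_{Q,X}$ $\Rightarrow$ $f+\epsilon\in Q$ for all $\epsilon>0$.
\item[P3:] $f\ge0$ on $K_{Q,X}$ $\Rightarrow$ there is $h\in A$ with $f+\epsilon h\in Q$ for all $\epsilon>0$.
\item[P4:] $f\ge0$ on $K_{Q,X}$ $\Rightarrow$ $f$ is in the closure of $Q$ for the finest locally convex topology.
\item[P5:] $f\ge0$ on $K_{Q,X}$ $\Rightarrow$ $f\ge0$ on $K_{Q,Y}$.
\end{itemize}
Each implies the next, and P5 is equivalent to $\overline{m(K_{Q,X})}=K_{Q,Y}$ \cite[Remark 1.2]{MN}. For archimedean $Q$, \cite[Theorem 1.1]{MN} says that this equality implies P2, and that $m(K_{Q,X})=K_{Q,Y}$ implies P1. The converse of the last implication is false in general \cite[Example 1.3(4)]{MN}. Our first result limits where it can fail.

For a closed semialgebraic set $K\subseteq\R^n$, let $K^{(3)}$ be the closed set of points where $K$ has local dimension at least $3$. We call $p\in K$ an \textit{irrational point} if $\dim_pK=2$ and there are, over $\R$, an irreducible surface $V\subseteq\mathbb A^n$, a resolution $\pi\colon\widetilde V\to V$ and an irreducible curve $E\subseteq\pi^{-1}(p)$ of positive geometric genus, such that the closure of $\widetilde V(\R)\cap\pi^{-1}(K\setminus\{p\})$ contains infinitely many points of $E$. See Example \ref{cone}.

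\begin{thm}\label{fixed}
Let $Q$ be finitely generated, and put $K=K_{Q,Y}$.
\begin{itemize}
\item[(1)] If P2 holds, then $K^{(3)}$ is compact.
\item[(2)] If P1 holds, then $m(K_{Q,X})$ contains $K^{(3)}$ and all irrational points of $K$.
\item[(3)] If P0 holds, then $K^{(3)}=\emptyset$ and $K$ has no irrational points.
\end{itemize}
In particular, suppose $K=K^{(3)}$. Then P1 holds iff $Q$ is archimedean and $m(K_{Q,X})=K$, and P2 holds iff $Q$ is archimedean and $\overline{m(K_{Q,X})}=K$.
\end{thm}

Now let $B=\R[h_1,\dots,h_n]\subseteq\R^X$, with no assumption on the functions $h_i$. An \textit{enlargement} of $B$ is a finitely generated algebra $A$ with $B\subseteq A\subseteq\R^X$, together with a finitely generated quadratic module $Q$ of $A$ such that $K_{Q,X}=X$. This is our main result.

\begin{thm}\label{main}
Let $m=(h_1,\dots,h_n)$ and $S=\overline{m(X)}\subseteq\R^n$. Then $B$ has an enlargement satisfying
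\begin{itemize}
\item[(1)] P3 (or P4, or P5) iff $S$ is semialgebraic;
\item[(2)] P2 iff $S$ is semialgebraic and $S^{(3)}$ is compact;
\item[(3)] P1 iff $S$ is semialgebraic and $S^{(3)}$ is a compact subset of $m(X)$;
\item[(4)] P0 iff $S$ is semialgebraic and $\dim S\le2$.
\end{itemize}
In each case one can take $Q$ to be a preordering and $A$ to be generated by functions $\varphi\circ m$ with $\varphi\colon S\to\R$ semialgebraic. The functions $\varphi$ can be taken continuous in (1) and (2), and continuous outside a finite set in (3) and (4).
\end{thm}

The last statement is best possible:

\begin{thm}\label{disc}
Let $S$ be semialgebraic, with an irrational point $p$. Let $(A,Q)$ be an enlargement such that $A$ is generated over $B$ by functions $\varphi\circ m$, with $\varphi\colon S\to\R$ continuous at $p$. Then P0 fails. If $p\notin m(X)$, then P1 fails too.
\end{thm}

\begin{rem}\

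(1) The constructions in \cite[Section 3]{LP} and \cite[Section 3]{MN} apply to particular kinds of generators, and lead to P1 or P2. Theorem \ref{main} covers all generators, and it also reaches P0.

(2) There are Positivstellens\"atze for large algebras of definable or continuous functions; see \cite{AAB} and the recent paper \cite{KGMM}. There the functions in a certificate are built from $f$ by roots and similar operations. In Theorem \ref{main} one finitely generated algebra serves for all its elements.

(3) That P0 forces $\dim K\le2$ is due to Scheiderer \cite[Proposition 6.1]{S1}. The failure of P1 for polynomials on sets of dimension at least three at infinity appears in \cite[Section 4]{Su}. Proposition \ref{three} below is a variant of these results. The obstruction at irrational points needs a different argument.

(4) The proof of Theorem \ref{main}(4) rests on Scheiderer's theorem for nonsingular surfaces \cite{S2}. The work is to pass to arbitrary two-dimensional sets while keeping continuity across curves. In dimension one, a gluing result of this kind was proved by Plaumann \cite{Pl} for piecewise polynomials.

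(5) We do not determine exactly which $B$ admit P0 or P1 with everywhere continuous $\varphi$. Theorem \ref{disc} gives only a necessary condition.
\end{rem}

We use two classical results throughout. An archimedean quadratic module $Q$ contains every element that is positive on $K_{Q,Y}$ (Jacobi \cite{J}). A finitely generated preordering $T$ of a finitely generated algebra is archimedean if $K_{T,Y}$ is compact (Schm\"udgen \cite{Sm}).

In Section 2 we establish the obstructions, and prove Theorems \ref{fixed} and \ref{disc} and the necessity in Theorem \ref{main}. In Section 3 we construct the enlargements. Section 4 contains examples.

\section{Obstructions to enlarging the quadratic module}

In the next two propositions $Q$ is a finitely generated quadratic module of $\R[\xi]=\R[\xi_1,\dots,\xi_n]$, with nonnegativity set $K\subseteq\R^n$.

\begin{prop}\label{three}\
\begin{itemize}
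\item[(1)] If $p\in K^{(3)}$, there is a polynomial $f\notin Q$ that is positive on $\R^n\setminus\{p\}$.
\item[(2)] If $K^{(3)}$ is unbounded, there is a polynomial $f\notin Q$ with $f\ge1$ on $\R^n$.
\end{itemize}
\end{prop}

\begin{proof}
In (1) put $\delta=|\xi-p|^2$. In (2) put $\delta=(1+|\xi|^2)^{-1}$, and let $p$ be the point at infinity. Triangulating $K\cup\{p\}$ near $p$, we find an irreducible threefold $V$ such that $p$ is in the closure of the three-dimensional part of $K\cap V(\R)$. Let $g_1,\dots,g_s$ be those generators of $Q$ that do not vanish on $V$.

Choose a nonsingular projective model of $V$ on which $\delta$ is a morphism to $\mathbb P^1$, and on which the divisors of $\delta$ and the $g_i$ together have simple normal crossings. By compactness, some real zero of $\delta$ lies in the closure of the set where all $g_i$ are positive. In coordinates at this point, all $g_i$ are positive on an orthant. So there are a component $E$ of $\{\delta=0\}$ and a nonempty open subset of $E(\R)$ along which all $g_i$ are positive on one side of $E$.

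Take $t,u,w\in\R(V)$ such that $\ord_Et=1$ and $u,w$ restrict to a transcendence basis of $\R(E)$. Let $c\in\R[V]$ be a common denominator. Choose a general point $q$ of the open subset, and subtract from $u,w$ their values at $q$. Then $t,u,w$ are regular parameters at $q$, and each of $c$, $\delta$, the $g_i$ and the nonzero $\xi_j|_V$ is a unit times a power of $t$. After changing the sign of $t$ if necessary, the units belonging to the $g_i$ are positive at $q$. Expansion at $q$ therefore maps $Q$ into $\Sigma+t\Sigma$, where $\Sigma$ is the set of sums of squares of $\R[[t,u,w]][1/t]$.

Let $M$ be Motzkin's ternary sextic form, which is nonnegative and not a sum of squares. Let $a$ be a triple of polynomials representing $(ct,cu,cw)$. Put $f=M(a)+\delta^{2N}$ in (1), and $f=\delta^{-2N}M(a)+1$ in (2). For large $N$ the expansion of $f$ is the square of a unit times $M(t,u,w)+t^7b$, with $b\in\R[[t,u,w]]$. Suppose this series equals $\sigma_0+t\sigma_1$ with $\sigma_i\in\Sigma$. Lowest terms in $t$ cannot cancel, so all the squared series lie in $\R[[t,u,w]]$. Lowest terms in total degree cannot cancel either, and $t\sigma_1$ has odd order. So $M$ is the initial form of $\sigma_0$, hence a sum of squares. This contradiction shows $f\notin Q$.
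\end{proof}

The next proof perturbs a square with many real zeros, an idea that goes back to Hilbert (compare \cite{BSV}). We do this on the exceptional curve and then lift the result to $K$.

\begin{prop}\label{irr}
If $p$ is an irrational point of $K$, there is a polynomial $f\notin Q$ with $f(p)=0$ and $f>0$ on $K\setminus\{p\}$.
\end{prop}

\begin{proof}
Let $p=0$, and let $\pi\colon\widetilde V\to V$ and $E$ be as in the definition. After further blow-ups, $\pi^{-1}(0)$ is a union of nonsingular curves. Let $\gamma\ge1$ be the genus of $E$, let $v=\ord_E$, and fix $t\in\R(V)$ with $v(t)=1$. For a function $a\neq0$ on $V$ put $\bar a=(a/t^{v(a)})|_E$. Let $g_0=1,g_1,\dots,g_s$ be the generators of $Q$ that do not vanish on $V$. After a change of sign of $t$, there is an open arc $I\subseteq E(\R)$ along which $t$ is a local equation of $E$, the side $t>0$ is mapped into $K$, and all $\bar g_i$ are positive.

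\textit{Step 1: Leading forms of elements of $Q$.} The space
$$U_d=\{\bar a\mid a\in\R[\xi],\ v(a)=d\}\cup\{0\}$$
has finite dimension, because $v(\xi_j)\ge1$ for all $j$. There are polynomials $a,b$ with $v(a)=v(b)$ and $\bar a/\bar b$ nonconstant. The products $\bar a^j\bar b^{k-j}$ show that $\dim U_d$ is unbounded. So there are arbitrarily large $d$ and $N$ with
\begin{equation}\label{record}
\dim U_d=N+1>\dim U_e\quad\text{for all }e<d.
\end{equation}
Call a tuple $Z\in I^N$ of distinct points \textit{general} if the elements of $U_d$ vanishing on $Z$ form a line, and no nonzero element of any $U_e$, $e<d$, vanishes on $Z$. General tuples form a dense open subset of $I^N$.

Suppose $f\in Q$, $v(f)=2d$, and $\bar f$ vanishes on a general tuple. Write $f=\sum g_ia_{ij}^2$ on $V$. By positivity on $I$, every term has value at least $2d$, and $\bar f=\sum\bar g_i\bar a_{ij}^2$, summed over the terms of value $2d$. Each $\bar a_{ij}$ in this sum vanishes on the tuple. So $v(a_{ij})=d$ and $v(g_i)=0$. These $\bar a_{ij}$ are proportional and these $\bar g_i$ are positive constants. Hence \textit{$\bar f$ is a square in $\R(E)$.}

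\textit{Step 2: Data independent of $d$.} Let $c_0$ be a polynomial that restricts to a nonzero element of the conductor of $\R[V]$. Let $c_1$ be a polynomial, nonzero on $V$, that vanishes at all points of $K$ near $0$ outside $\pi(\widetilde V(\R))$. It exists because $\dim_0K=2$. Put $c=c_0c_1$.

Let $\omega$ be a canonical divisor of $\widetilde V$, and let $E'$ run over the complex components of $\pi^{-1}(0)$ other than $E$. Choose an effective real divisor $G\ge\dv(c)-v(c)E$ that contains every $E'$, does not contain $E$, and meets every connected component of $E(\R)$. The intersection matrix of the $E'$ is negative definite. So after adding an effective real combination of the $E'$ to $G$, we have
\begin{equation}\label{neg}
(G+3E+\omega)\cdot E'\le0\quad\text{for all }E'.
\end{equation}
Put $D=G|_E$, and shrink $I$ so that it misses $G$. Now fix $d,N$ as in \eqref{record}, with $2d\ge v(c)$ and $N>2\gamma-2+\deg D$.

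\textit{Step 3: A leading form that is not a square.} The map that sends a general tuple to its line in $U_d$ has finite fibres. So its image is Zariski dense in $\mathbb P(U_d)$. Since $\gamma\ge1$, the moving part of the linear system $U_d$ has degree greater than $N$. By Bertini's theorem we can choose a general $Z$, a polynomial $h$ with $v(h)=d$, and a complex point $q\notin Z$ of $E$, such that $\bar h$ has simple zeros at $q$ and at the points of $Z$. We can also assume that $q\notin G$ and that $t$ is a local equation of $E$ at $q$.

Let $q'\ne q$ be a nonreal point close to $q$, and denote conjugation by $*$. If $q$ is real, put $R=q$ and $W=q'+q'^*$. Otherwise put $R=q+q^*$ and $W=R+q'+q'^*$. Let $J_D$ be the generalized Jacobian of $E$ with modulus $D$ \cite[Chapter V]{Se}. No nonzero differential with poles bounded by $D$ vanishes on $Z$, by the choice of $N$. So the map $I^N\to J_D(\R)$, $Z'\mapsto[2Z'-2Z]$, is a submersion at $Z$. For $q'$ close enough to $q$ we obtain a general $Z'$ close to $Z$ and a function $r\in\R(E)$ with
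$$\dv(r)=2Z'+W-2Z-2R,\qquad r\equiv1\pmod D.$$
The function $r$ has even order at every real point, and takes the value $1$ on every component of $E(\R)$. So it is nonnegative on $E(\R)$. The function $\bar h^2r$ has zeros of order exactly two at $Z'$. It is not a square, since $r$ has a simple zero at $q'$.

\textit{Step 4: Lifting.} Let $\Omega\subseteq\widetilde V(\mathbb C)$ be the preimage of a small ball around $0$. The curve $h=0$ has a smooth branch transversal to $E$ through each point of $Z+R$. These branches form a divisor $H$ on $\Omega$ that misses all $E'$. Put $\mathcal L_k=\mathcal O_\Omega(2H-G-kE)$.

The Grauert--Riemenschneider--Laufer theorem \cite[Theorem 3.2]{La} says that $H^1(\Omega,\mathcal L)=0$ if $\mathcal L(-\omega)$ has nonnegative degree on every exceptional curve. This applies to $\mathcal L_1,\mathcal L_2,\mathcal L_3$: on $E'$ use \eqref{neg}, and on $E$ the degree of $\mathcal L_{k+1}(-\omega)$ is
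$$2\deg(Z+R)-\deg D-kE^2-(2\gamma-2)>N.$$
So for $k=0,1,2$ every section of $\mathcal L_k|_E$ extends to $\Omega$. The same inequality and Riemann--Roch show that the values of such a section at $Z'$ can be prescribed. Averaging with the conjugate, we can extend real sections to real sections.

Extend $r-1$ to a real section $\rho$ of $\mathcal L_0$, and put $f_1=h^2(1+\rho)$. Near a point of $Z'$, in coordinates $(t,u)$, the function $f_1/t^{2d}$ is holomorphic and restricts to $\bar h^2r$ on $E$. Adding a section of $\mathcal L_1$ to $\rho$, we make its coefficient of $t$ zero at all these points. Adding then a section of $\mathcal L_2$, we make its Hessians positive definite. Thus $f_1\ge0$ at real points near $Z'$. At the real points of $Z+R$ outside $Z'$, the function $f_1/t^{2d}$ is holomorphic and positive. At every other real point of $\pi^{-1}(0)$, the function $1+\rho$ is holomorphic and positive, since it equals $r$ on $E$ and $1$ on each $E'$. So $f_1\ge0$ at all real points near $\pi^{-1}(0)$.

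By the choice of $G$ and $d$, the function $h^2\rho/c$ is holomorphic on $\Omega$. It descends to the normalization of $V$, so its product with $c_0$ is the restriction of a convergent real power series $\Phi(\xi)$. The germ $f_2=h^2+c_1\Phi$ pulls back to $f_1$, and it equals $h^2$ where $c_1=0$. So $f_2\ge0$ on $K$ near $0$.

Let $f$ be the Taylor polynomial of $f_2$ of degree $2d+1$, plus $\kappa|\xi|^{2d+2}$. For large $\kappa$ we have $f>0$ on $K\setminus\{0\}$. Also $v(f)=2d$ and $\bar f=\bar h^2r$. By Steps 1 and 3, $f\notin Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Write $A$ as a quotient of $\R[\xi]$. The preimage of $Q$ is finitely generated, and Propositions \ref{three} and \ref{irr} give (1)--(3). If $K=K^{(3)}$ and P2 holds, then $K$ is compact. Every element of $A$ is then bounded on $K_{Q,X}$, and P2 shows that $Q$ is archimedean. The converse implications are \cite[Theorem 1.1]{MN}.
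\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $(A,Q)$ be an enlargement with P5, let $K=K_{Q,Y_A}$, and let $\mathrm{pr}\colon K\to\R^n$ be given by $h_1,\dots,h_n$. The image of $X$ is dense in $K$, so $S=\overline{\mathrm{pr}(K)}$ is semialgebraic. Since $\mathrm{pr}(K\setminus K^{(3)})$ has dimension at most two, $S^{(3)}\subseteq\overline{\mathrm{pr}(K^{(3)})}$. Now apply Theorem \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
We may assume P5. Then $K=K_{Q,Y_A}$ is the closure of the graph over $m(X)$ of a map that is continuous at $p$. So exactly one point $p'\in K$ lies over $p$. The part $K_0$ of $K$ over a small closed ball around $p$ is compact, and maps onto a neighborhood of $p$ in $S$. By Theorem \ref{fixed}, it suffices to show that $p'$ is irrational if $p'\notin K^{(3)}$. In that case we can assume $\dim K_0=2$.

Let $V,\widetilde V,E$ be as in the definition, for $p$. Consider the finitely many surfaces $V'$ in the Zariski closure of $K_0$ that dominate $V$. For each, choose a resolution $\pi'\colon\widetilde V'\to V'$ on which the map to $\widetilde V$ is a morphism, and put $\Lambda=\widetilde V'(\R)\cap\pi'^{-1}(K_0\setminus\{p'\})$. Near $E$, the images of the sets $\Lambda$ cover $\widetilde V(\R)\cap\pi^{-1}(S\setminus\{p\})$ up to a set of dimension at most one, whose closure meets $E$ in a finite set. So for some $V'$ the image of the compact set $\overline\Lambda$ contains infinitely many points of $E$. Their preimages in $\overline\Lambda$ lie over $p'$. Infinitely many of them lie on one component of $\pi'^{-1}(p')$ that dominates $E$, and this component has positive genus.
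\end{proof}

\section{Enlarging the algebra}

Let $\Gamma\subseteq L$ be compact semialgebraic subsets of $\R^N$. We call the pair $(L,\Gamma)$ \textit{certified} if some finitely generated preordering with nonnegativity set $L$ contains every polynomial that is nonnegative on $L$ and positive on $\Gamma$. We first produce certified pairs in dimension two, and then attach the part of higher dimension.

The following lemma removes denominators. Part (2) is essentially in \cite[Section 2]{S2}.

\begin{lemma}\label{denom}
Let $T$ be an archimedean preordering of an $\R$-algebra $A$, let $K=K_{T,Y}$, and let $f\in A$. In each of the following cases $f\in T$:
\begin{itemize}
\item[(1)] There are $u\in T$, a real $\kappa>0$ and $\nu\in A$ positive on $K$, with $f+\kappa u\in T$ and $\nu(f-u)\in T$.
\item[(2)] There are $\nu_1,\dots,\nu_l\in A$, nonnegative on $K$ and generating the unit ideal, with all $\nu_jf\in T$.
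\end{itemize}
\end{lemma}

\begin{proof}
(1) Scale $\nu$ so that $\theta=1-\nu$ is positive on $K$. Then $\theta\in T$ and $1-\theta^k\in\nu T$. For large $k$ all three terms of
$$f=(1-\theta^k)(f-u)+\theta^k(f+\kappa u)+(1-\theta^k-\kappa\theta^k)u$$
lie in $T$.

(2) Let $\sum c_j\nu_j=1$ and $\nu=\sum\nu_j$. Then $f+\kappa\nu f=\sum(c_j+\kappa)\nu_jf\in T$ for large $\kappa$. Apply (1) with $u=\epsilon\nu f$, where $0<\epsilon\nu<1$ on $K$.
\end{proof}

We need the following case of Scheiderer's theorem \cite[Theorem 3.2]{S2}. Let $g_1,\dots,g_s$ be regular functions on a nonsingular affine surface over $\R$. Suppose they define nonsingular reduced curves (possibly empty), any two transversal and no three with a common point, and suppose $\{g_1\ge0,\dots,g_s\ge0\}$ is compact. Then the preordering they generate contains every function nonnegative on this set. We extend this to surfaces glued along boundary curves.

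\begin{prop}\label{book}
Let $W=C\cup V_1\cup\dots\cup V_r$ be a reduced affine $\R$-variety, where $C$ is a closed nonsingular curve and the $V_i$ are closed nonsingular surfaces, all possibly disconnected. Let $T$ be the preordering of $A=\R[W]$ generated by $x,y_1,\dots,y_r,z,w$. Assume that $K=K_{T,Y}$ is compact and that, with complex points included:
\begin{itemize}
\item[(a)] $y_i$ vanishes on $C$ and on $V_l$ for $l\ne i$, and its zero set on $V_i$ is a union of components of $C$;
\item[(b)] $x,y_i,z$ define nonsingular reduced curves on $V_i$, possibly empty, any two transversal;
\item[(c)] $w$ has no zero on $W$, $z$ has no zero on $C$, and the zeros of $x$ on $C$ are simple and lie in $K$.
\end{itemize}
Then $T$ contains every $f\in A$ that is nonnegative on $K$.
\end{prop}

\begin{proof}
We may assume each $V_i$ irreducible. Indeed, we can split $y_i$ into the products $y_ie^2$, where $e$ runs over lifts of the primitive idempotents of $\R[V_i]$, and this does not change $T$. Put $K_i=K\cap V_i$. By (a) and (b), regular functions on $C$ and on the $V_i$ that agree on each $C\cap V_i$ come from an element of $A$: lift the function on $C$, and correct it by multiples of the $y_i$. Let $f\ge0$ on $K$.

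\textit{Step 1: If $f$ vanishes on $C$, then $f\in T$.} We have $f|_{V_i}=y_if_i$. By (b), $y_i>0$ on a dense subset of $K_i$, so $f_i\ge0$ on $K_i$. By Scheiderer's theorem $f_i$ lifts to some $q_i\in T$, and $f=\sum y_iq_i$.

\textit{Step 2: There is $\nu\in A$, positive on $K$, with $\nu f\in T$.} By compactness it suffices to find, for each $p\in K$, some $\nu\ge0$ on $K$ with $\nu(p)>0$ and $\nu f\in T$. If $y_i(p)>0$, take $\nu=y_i$ and use Step 1. Otherwise $p$ lies on a component $C'$ of $C$. If $f$ vanishes on $C'$, take $\nu=e^2$, where $e=1$ on $C'$ and $e=0$ on $C\setminus C'$.

In the remaining case write $\ord_p(f|_{C'})=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. If $\varepsilon=1$, then $x(p)=0$. On each $V_i\supseteq C'$, take a representation of $f$ from Scheiderer's theorem and drop the terms whose weight contains $y_i$. This gives
$$f\ge\textstyle\sum_j\gamma_ja_j^2\quad\text{on }K_i,\qquad\text{with equality on }C',$$
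where the $\gamma_j$ are squarefree products of $x,z,w$. On $C'$ each term has order at least $2k+\varepsilon$ at $p$. So $\ord_pa_j\ge k$. If $\varepsilon=1$ and $\gamma_j$ does not contain $x$, then $\ord_pa_j\ge k+1$; call such $j$ special.

Choose a rational function $\tau$ on $C$, zero off $C'$, with $\ord_p\tau=-k$. Multiplying it by a function that does not vanish at $p$, we can assume that $\tau f/x^\varepsilon$, $\tau^2f/x^\varepsilon$ and all $\tau a_j$ are regular, and that $x$ divides $\tau a_j$ for special $j$. Lift $\tau a_j$ to $b_j\in\R[V_i]$, divisible by $x$ for special $j$. Then
$$a=x^{-\varepsilon}\textstyle\sum_j\gamma_ja_jb_j,\qquad\nu=x^{-\varepsilon}\sum_j\gamma_jb_j^2$$
are regular on $V_i$. They restrict to $\tau f/x^\varepsilon$ and $\tau^2f/x^\varepsilon$ on $C\cap V_i$, independently of $i$. Setting $a=\nu=0$ on the other $V_i$, we obtain elements $a,\nu\in A$ with these restrictions to $C$. We have $\nu\ge0$ on $K$ and $\nu(p)>0$. The element $\nu f-x^\varepsilon a^2$ vanishes on $C$, and it is nonnegative on $K$ by the Cauchy--Schwarz inequality. By Step 1, $\nu f\in T$.

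\textit{Step 3: We can write $f=q_1-q_2$, with $q_1,q_2\in T$ bounded on $K$ by constant multiples of $f$.} Such differences form an ideal $\mathfrak a$, since every element of $A$ is a difference of two squares. We show $f\in\mathfrak aA_{\mathfrak m}$ for every maximal ideal $\mathfrak m$. For $\mathfrak m\in K$ use Step 2. If $y_i\notin\mathfrak m$, use $y_if\in\mathfrak a$. So let $\mathfrak m\notin K$ lie on a component $C'$ of $C$. If $f$ vanishes on $C'$, use $e^2f\in\mathfrak a$, with $e$ as above. Assume it does not.

For $V_i\supseteq C'$, let $D_i$ be the part of $\dv(f|_{V_i})$ formed by the prime divisors that meet $K_i$ in an infinite set. By (a) and (c), those that pass through $\mathfrak m$ are not contained in $\{xy_iz=0\}$. They meet the interior of $K_i$ in an infinite set, and so have even multiplicity. Hence there is $h_i\in A$ with $2\dv(h_i|_{V_i})\ge D_i$, with equality near $\mathfrak m$. On $V_i$, the function $h_i^2$ divides $f$ at $\mathfrak m$, and $h_i^2/f$ is regular at all but finitely many points of $K_i$.

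Choose $c\in\bigcap_ih_i\R[C']$ with $\ord_{\mathfrak m}c=\max_i\ord_{\mathfrak m}(h_i|_{C'})$, or $c=1$ if no $V_i$ contains $C'$. Extend $c$ to $a\in A$ so that $a$ is a multiple of $h_i$ on each $V_i\supseteq C'$, and is zero on the other $V_i$ and on $C\setminus C'$. For a suitable $\lambda\in A_{\mathfrak m}$, the element $f-\lambda a^2$ vanishes on $C'$. In the factorial ring $\R[V_i]_{\mathfrak m}$ it is divisible by the coprime elements $y_i$ and $h_i^2$. So $f$ lies in the ideal of $A_{\mathfrak m}$ generated by $a^2$ and the $y_ih_i^2$.

Take $\sigma\in A\setminus\mathfrak m$ vanishing at the finitely many points of the $K_i$ found above, and at the zeros of $f$ in $K\cap C'$. Replace $\sigma$ by a high power. Then $\sigma^2a^2$ and the $\sigma^2y_ih_i^2$ are bounded on $K$ by multiples of $f$, by the \L ojasiewicz inequality \cite[Proposition 2.6.4]{BCR}. So they lie in $\mathfrak a$, and Step 3 is proved.

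Finally put $u=\epsilon q_2$, with $\epsilon>0$ so small that $f-u\ge0$ on $K$. Then $f+u/\epsilon=q_1\in T$. Step 2, applied to $f-u$, and Lemma \ref{denom}(1) give $f\in T$.
\end{proof}

Next we bring an arbitrary two-dimensional set into this form. We use three facts on Nash functions. Let $N$ be a closed Nash submanifold of an affine Nash manifold $U$. Then every Nash function on $N$ extends to $U$, and finitely many Nash functions on $U$ generate the ideal of $N$ at every point \cite[Section II.5]{Sh}. Moreover, given finitely many Nash functions on $U$, one can identify $U$ with an open set of real points of a nonsingular affine variety on which these functions are regular (Artin--Mazur, \cite[Theorem 8.4.4]{BCR}).

\begin{prop}\label{surface}
Let $Z\subseteq\R^N$ be a compact semialgebraic set with $\dim Z\le2$. There are a finite set $F\subseteq Z$ with dense complement, and a bounded continuous semialgebraic map $\varphi\colon Z\setminus F\to\R^k$, such that $(L,\emptyset)$ is certified, where $L$ is the closure of the graph of $\varphi$.

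If $\delta$ is a polynomial, then for all but finitely many $c\in\R$ the same holds for $Z\cap\{\delta\le c\}$, with the finite set $F\cap\{\delta\le c\}$.
\end{prop}

\begin{proof}
Isolated points only add factors $\R$ to the coordinate ring constructed below, so we assume there are none. Take a semialgebraic triangulation $g\colon|\Delta|\to Z$ that is Nash on each open simplex \cite[Section 9.2]{BCR}.

\textit{Step 1: One triangle.} By a \textit{polygon} we mean a compact disc with corners in a Nash surface, defined in a neighborhood by Nash inequalities $\ell_j\ge0$, one for each side. The sides are arcs, and the $\ell_j$ vanishing at a point have independent differentials there. A Nash function on a polygon is one defined in a neighborhood. We use two operations that produce a new polygon with a Nash map onto the old one.

The first is to \textit{take a root} of a side, that is, to pass to the graph of $\ell_j^{1/k}$. The projection is a homeomorphism. The second is to \textit{blow up} a boundary point $p$, that is, to pass to the closure of the graph of $(\rho,(\xi-p)/\rho)$, where $\rho=|\xi-p|$. Locally this introduces polar coordinates. It replaces $p$ by a new side $\rho=0$, and an equation $\ell_j$ vanishing at $p$ by $\ell=\ell_j/\rho$. If $\ell$ defines two disjoint sides, take a polynomial $\psi$ positive on one and negative on the other. Then $\sqrt{\psi^2+\ell}\pm\psi$ are separate equations for them.

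We claim that after finitely many operations on a triangle of $\Delta$, the pullback of $g$ is Nash. This is Jung's method. The components of $g$ satisfy squarefree polynomial equations over the plane of the triangle. Let $P$ be the product of their leading coefficients, their discriminants and the equations of the three edges. By embedded resolution of plane curves, after finitely many blow-ups $P$ is a unit times a monomial at each boundary point, in suitable analytic coordinates $(u_1,u_2)$. The sides are coordinate axes. Over a small bidisc minus the axes, the roots of the equations form finite coverings. So $g$ is meromorphic in $(u_1^{1/k},u_2^{1/k})$, where $k$ depends only on the degrees. If an axis is not a side, then $g$ is analytic across it in the interior, and no root of that coordinate is needed. Since $g$ is bounded on an open quadrant, it has no pole along either axis. Taking $k$-th roots of all sides proves the claim. Further operations keep $g$ Nash.

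\textit{Step 2: Gluing.} Let $F_0\subseteq|\Delta|$ consist of the vertices and the images of all points blown up so far, and put $F=g(F_0)$. In each triangle, blow up the points of $F_0$ not yet blown up there. Each side is now either collapsed to a point of $F_0$, or mapped homeomorphically onto the closure of a component $e$ of the $1$-skeleton minus $F_0$. Call the sides of the second kind \textit{bound}. No two bound sides are adjacent. Blow up all corners once more, and call the sides so created \textit{new}. The new sides are pairwise disjoint, so are the other sides, and each new side meets at most one bound side.

Fix an affine coordinate $\lambda\colon\bar e\to[0,1]$ for each $e$. On a bound side, $\lambda$ is Nash, with nonzero derivative except possibly at the ends. By taking roots of new sides, we arrange that $\lambda(1-\lambda)$ vanishes to one common order $k$ at all ends of all bound sides. Then
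$$s=\frac{\lambda^{1/k}}{\lambda^{1/k}+(1-\lambda)^{1/k}}$$
is a Nash diffeomorphism from each bound side onto $[0,1]$. For sufficiently divisible $k$, the map $g$ is also a Nash function of $s$ on each $\bar e$, by Puiseux expansion.

Let $M_1,\dots,M_r$ be the resulting polygons. Let $M_0$ be the disjoint union of one interval $[0,1]$ for each $e$. Glue the bound sides to $M_0$ by means of $s$, and call the resulting compact space $L$. The map $L\to Z$ is a homeomorphism over $Z\setminus F$, and the preimage of $Z\setminus F$ is dense.

Call a function on $L$ Nash if it is Nash on each $M_i$, $i\ge0$. By the extension theorem, every Nash function on one $M_i$ extends to $L$. Let $y_i$ be the product of the equations of the bound sides of $M_i$, extended by zero. A positive Nash function on these sides has a positive Nash extension to $M_i$: add a large multiple of $y_i$ to any extension. So there is a Nash function $x$ on $L$ that equals $s(1-s)$ on $M_0$, and on each polygon is a positive function times the product of the equations of the new sides. Similarly there is $z$, equal to $1$ on $M_0$, for the sides that are neither new nor bound. Each polygon $M_i$ is defined in a neighborhood by $x,y_i,z\ge0$, and those of these three that vanish at a point have independent differentials.

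Embed $L$ in a Euclidean space by finitely many Nash functions. Include the components of $L\to Z$, the functions $x,y_i,z$, and extensions of the coordinates of each $M_i$, $i\ge0$.

\textit{Step 3: An algebraic model.} Extend each $M_i$, $i\ge0$, slightly to a Nash manifold $N_i$ without boundary. At an added point one of the coordinates $x,y_i,z$ is negative, so no added point lies in $L$. We can therefore assume that all $N_i$ are closed in an open semialgebraic neighborhood $U$ of $L$. Apply the Artin--Mazur theorem to the coordinates of $U$ and to generators of the ideals of the $N_i$. These generators then define closed subschemes $C,V_1,\dots,V_r$ of an affine variety, whose analytic germs along $L$ are those of $N_0,N_1,\dots,N_r$.

The nonsingularity assumptions and conditions (a)--(c) of Proposition \ref{book}, with $L$ in place of $K$ and ignoring $w$, hold in the completed local rings at the points of $L$. So they hold outside a Zariski closed set disjoint from $L$. Remove this set by inverting a sum of squares of its equations, and let $W=C\cup\bigcup V_i$.

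The compact set $L$ is open in $\{x,y_1,\dots,y_r,z\ge0\}\subseteq W(\R)$. So there is $w\in\R[W]$ positive on $L$ and negative on the rest of this set. (Use Stone--Weierstrass on a large ball, and subtract a high power of the rescaled squared norm.) Invert $w$. Now Proposition \ref{book} applies with $K=L$. Choose generators of $\R[W]$ that begin with the components of $L\to Z$. The others define $\varphi$, and the preimage of $T$ in the polynomial ring shows that $(L,\emptyset)$ is certified.

For the last assertion, let $c\notin\delta(F)$ be a regular value of $\delta$ on every $M_i$, $i\ge0$. The functions $x$ and $z$ vanish only over $F$. So Step 3 applies unchanged to $L\cap\{\delta\le c\}$, with $x(c-\delta)$ in place of $x$.
\end{proof}

Before attaching another set along a curve $\Gamma$, we must make $\varphi$ continuous on $\Gamma$.

\begin{lemma}\label{pinch}
Let $Z,F$ be as in Proposition \ref{surface}, and let $\Gamma\subseteq Z$ be compact and semialgebraic with $\dim\Gamma\le1$. There is a bounded semialgebraic map $\varphi$ on $Z$, with continuous restrictions to $Z\setminus F$ and to $\Gamma$, having the following properties. The closure $L$ of the graph of $\varphi|_{Z\setminus F}$ contains the whole graph, and $(L,\operatorname{graph}\varphi|_\Gamma)$ is certified.
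\end{lemma}

\begin{proof}
Start with $\varphi$ and $L$ from Proposition \ref{surface}, and let $T$ be the certifying preordering. For $p\in F\cap\Gamma$, the graph of $\varphi|_{\Gamma\setminus F}$ has finitely many limit points over $p$. Let $\Lambda_p$ be a nonempty finite set of points of $L$ over $p$ that contains them. The polynomials that are constant on each $\Lambda_p$ form a finitely generated algebra $A'$, which contains the coordinates of $\R^N$. Its variety is affine space with each $\Lambda_p$ identified to a point.

Let $\theta_1,\dots,\theta_l$ generate the ideal of $\bigcup\Lambda_p$ in the polynomial ring. This ideal lies in $A'$. Let $T'$ be the preordering of $A'$ generated by the $\theta_j^2\gamma$, where $\gamma$ runs over the squarefree products of generators of $T$. Its nonnegativity set is the image of $L$. Let $f\in A'$ be nonnegative on $L$ and positive on $\bigcup\Lambda_p$. Then $f\in T$, so $\theta_j^4f\in T'$. Also $f\cdot f\in T'$, and $f,\theta_1^4,\dots,\theta_l^4$ generate the unit ideal of $A'$. By Lemma \ref{denom}(2), $f\in T'$.

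Now use generators of $A'$, beginning with the coordinates of $\R^N$, as new coordinates. For $p\in F\cap\Gamma$, define $\varphi(p)$ by the image of $\Lambda_p$. For the other $p\in F$, use any point over $p$ in the image of $L$.
\end{proof}

The first part of the next proof uses the lifting of maxima and minima from \cite[Section 3]{LP}.

\begin{prop}\label{glue}
Let $L,H\subseteq\R^N$ be compact semialgebraic sets, possibly empty, such that $\dim(L\cap H)\le1$ and $(L,L\cap H)$ is certified. Then there is a continuous semialgebraic map $\psi\colon L\cup H\to\R^r$ such that $(\operatorname{graph}\psi,\operatorname{graph}\psi|_H)$ is certified.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_s$ generate a preordering $T$ certifying $(L,L\cap H)$. Closed semialgebraic sets of dimension at most one are basic (Br\"ocker; see \cite[Section 2]{MN}). So $L\cap H=\{q_1\ge0,\dots,q_k\ge0\}$ for polynomials $q_l$. Write $a^-=\max(-a,0)$. Put $\psi_i=g_i^-$ for $i\le s$. Let $\psi_{s+l}$ be $q_l^-$ on $H$ and $0$ on $L$. These functions are continuous and nonnegative, and they vanish on $L$. We use the same letters for the corresponding coordinates, and let $\eta$ be their sum.

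By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, their graph over $H$ has the form $\{\max_a\min_bp_{ab}\ge0\}$, with polynomials $p_{ab}$. Their graph over $L\cup H$ is then defined by
$$\psi_j\ge0,\qquad g_i+\psi_i\ge0,\qquad\max_a\min_b\,\eta p_{ab}\ge0,$$
as one sees by treating $\eta=0$ and $\eta>0$ separately. We have $\max(a,b)=a+(a-b)^-$ and $\min(a,b)=b-(a-b)^-$. So the last inequality becomes polynomial if we successively adjoin further coordinates $\psi_j=e^-$, where $e$ is a polynomial in the earlier coordinates that vanishes over $L$. Each of them is determined by $\psi_j\ge0$, $\psi_j+e\ge0$ and $\psi_j(\psi_j+e)=0$. Thus the graph $L'$ of the resulting map $\psi$ is basic closed, and $\psi=0$ on $L$.

The graph over $H$ is $H'=L'\cap\bigcap_l\{q_l+\psi_{s+l}\ge0\}$. Let $T'$ be the preordering generated by defining inequalities of $L'$, the $\psi_j$, the $g_i+\psi_i$ and the $\psi_j(q_l+\psi_{s+l})$. Its nonnegativity set is $L'$. By Jacobi's theorem, a polynomial $P$ positive on $H'$ lies in $T'+\sum_lT'(q_l+\psi_{s+l})$. So $\psi_jP\in T'$ for all $j$.

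Let $f$ be nonnegative on $L'$ and positive on $H'$. Then $f(\xi,0)\in T$. Replacing $g_i$ by $g_i+\psi_i$ in its representation gives $q\in T'$ with $f-q=\sum\psi_jw_j$ for some polynomials $w_j$. Choose $\epsilon>0$ such that $\theta=1-\epsilon\sum\psi_j$ is positive on $L'$. Then
$$f=\theta^{2d}q+\sum_j\psi_j\bigl(\epsilon(1+\theta+\dots+\theta^{2d-1})f+\theta^{2d}w_j\bigr).$$
On $H'$ the coefficient of $\psi_j$ is at least $\theta^{2d}(2d\epsilon f-|w_j|)$, which is positive for large $d$. So $f\in T'$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
We compactify as in \cite{PV}. Let $\iota\colon\R^n\to\R^{n+1}$ be the embedding $\iota(\xi)=(\xi,1)/(1+|\xi|^2)$, and let $\delta$ be the last coordinate. The closure $\widehat S$ of $\iota(S)$ is compact and contained in $\iota(S)\cup\{0\}$. Write $\widehat S=Z\cup H$ as follows.
\begin{itemize}
\item In case (1), let $Z=\emptyset$ and $H=\widehat S$.
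\item In case (2), choose $c_0>0$ with $\dim(\widehat S\cap\{\delta\le c_0\})\le2$. For small general $c>0$, let $Z=\widehat S\cap\{\delta\le c\}$ and $H=\widehat S\cap\{\delta\ge c\}$. By the last part of Proposition \ref{surface}, we can take $F\subseteq\{0\}$ for this $Z$.
\item In cases (3) and (4), let $H=\iota(S^{(3)})$, and let $Z$ be the closure of $\widehat S\setminus H$.
\end{itemize}
In every case $Z$ and $H$ are compact, $\dim Z\le2$, and $\Gamma=Z\cap H$ has dimension at most one.

Take $\varphi$ and $L$ from Lemma \ref{pinch}. Extend $\varphi|_\Gamma$ to a continuous semialgebraic map on $H$ \cite[Proposition 2.6.9]{BCR}. Its graph meets $L$ exactly in the graph over $\Gamma$, so Proposition \ref{glue} applies to these two sets. We obtain a semialgebraic map $\sigma$ on $\widehat S$, continuous outside $F$, whose first $n+1$ components are the coordinates. The pair $(L',\sigma(H))$ is certified by a preordering $T$, where $L'$ is the closure of $\sigma(\widehat S\setminus F)\cup\sigma(H)$. Moreover $\sigma(\widehat S)\subseteq L'$.

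Put $\mu=\sigma\circ\iota\circ m$. The set $\iota(m(X))\setminus F$ is dense in $\widehat S\setminus F$. The set $H\cap F$ is empty except in case (3), where it lies in $\iota(m(X))$. So $\mu(X)$ is dense in $L'$.

Let $A$ be generated by the components of $\mu$ and by $\delta^{-1}=1+\sum h_i^2$. Let $Q$ be the preordering of $A$ generated by the image of $T$. Then $(A,Q)$ is an enlargement of $B$, and its generators have the stated form. Let $f\in A$ be nonnegative on $X$. There are $k\geq 0$ and a polynomial $P$ with $\delta^{2k}f=P\circ\mu$. By density $P\ge0$ on $L'$.

In case (1), $P+\epsilon\in T$, so $f+\epsilon\delta^{-2k}\in Q$ for all $\epsilon>0$. In case (2), $\delta>0$ on $H$, so $P+\epsilon\delta^{2k}\in T$ and $f+\epsilon\in Q$. In case (3), $\sigma(H)\subseteq\mu(X)$, so $f>0$ on $X$ implies $P\in T$ and $f\in Q$. In case (4), $H$ is empty, so $P\in T$ and $f\in Q$.
\end{proof}

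\section{Examples}

\subsection{} Let $B$ be generated by arbitrary semialgebraic functions on a semialgebraic set $X$. By Theorem \ref{main}, $B$ always has an enlargement with P3. If the functions are bounded, it has one with P2. If $\dim X\le2$, it has one with P0. None of the regularity conditions of \cite[Propositions 3.1, 3.3, 3.5]{MN} is needed.

\subsection{} Let $u=x$ and $v=|x|-|y|$, let $X=\{(x,y)\in\R^2\mid u^2\le1,\ v^2\le1\}$, and let $B=\R[u,v]$. By \cite[Example 2.3]{MN} the set $S$ is not basic. So no finitely generated quadratic module $Q$ of $B$ with $K_{Q,X}=X$ satisfies even P5. Since $\dim S=2$, some enlargement of $B$ satisfies P0.

\subsection{} All cases of Theorem \ref{main} occur for the algebra of polynomial functions on $X$. The strongest attainable property is P0 for $X=\R^2$, P1 for $X=[0,1]^3$, P2 for $X=(0,1)^3$, and P3 for $X=\R^3$. For $B=\R[t,e^t]$ on $[0,1]$, no enlargement satisfies P5.

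\subsection{} Let $X=\R$, and let $B$ be generated by $\cos\lambda_jt$ and $\sin\lambda_jt$, where $\lambda_1,\lambda_2,\lambda_3$ are linearly independent over $\mathbb Q$. Then $m(X)$ is a proper dense subset of a three-dimensional torus $S$. The sums of squares of $B$ satisfy P2, but no enlargement satisfies P1.

\subsection{}\label{cone} Let $X=[-1,1]^2$ and $B=\R[x,y,\sqrt{x^4+y^4}]$. Then $m$ is a homeomorphism onto $S$, which lies in the surface $V\colon z^2=x^4+y^4$. Let $E$ be the curve $w^2=1+u^4$, of genus one. The birational map $\mathbb A^1\times E\to V$, $(t,u,w)\mapsto(t,tu,t^2w)$, contracts $\{0\}\times E$ to the origin. It sends the real points with $w>0$ and $t$ small into $S$. So the origin is an irrational point of $S$. By Theorem \ref{main}, $B$ has an enlargement with P0 whose elements are continuous outside one finite set. By Theorem \ref{disc}, every enlargement with P0 contains a function that is discontinuous at the origin.

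\end{document}
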